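# Determinisation Is Optimal for Coalgebraic Product Construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a Markov chain (MC) produces a trace accepted by a nondeterministic finite automaton (NFA) is usually computed by determinising the NFA and forming a product. For an MC with $m$ states and an NFA with $n$ states, this product has $m(2^n-1)$ states.

Kori and Watanabe proved a no-go theorem in the framework of coalgebraic product constructions. It states that no distributive law yields a weighted graph on the $mn$ pairs of states that satisfies a certain sufficient criterion for correctness.

We strengthen this to the optimal bound. The product may have any finite functorial state space, any transition type, and any semantics that is either compact or monotone of finite dimension. If it approximates the acceptance probability with any additive error below $1/2$, then it has at least $m(2^n-1)$ states, for all $m$ and $n$.

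We also determine exactly which semantic domains admit a correct product on pairs of states: those having Scott's universal domain as a retract. Finally, we prove lower bounds that count only reachable states.

## 1 Introduction

A basic task in probabilistic model checking is to compute $\sigma(L)=\sum_{w\in L}\sigma(w)$, where $\sigma$ is the subdistribution of terminating traces of an MC and $L$ is the language of an automaton [2]. For a deterministic automaton, this is a reachability probability in a product MC. Unambiguous automata admit a similar product [3]. For a general NFA one first applies the subset construction, at exponential cost.

Watanabe, Junges, Rot and Hasuo [23] gave a framework in which one can ask whether this cost is necessary. There, a product of coalgebras on $X$ and $Y$ is a coalgebra on $X\times Y$ induced by a natural transformation. An equation called the *correctness criterion* guarantees that the product computes the intended quantity. Kori and Watanabe [12, §5] proved that the criterion cannot hold for MCs and NFAs when the product is a non-negatively weighted graph with its usual semantics.

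Their theorem leaves several ways to avoid determinisation. A product might be correct without satisfying the criterion. It might be a Markov decision process (MDP) or a game, or have vectors as values. It might use polynomially many auxiliary states, or settle for an approximation. Our main result shows that none of these, in any combination, saves even one state over the subset construction.

**Theorem** (Thm. 1, abridged). *Every monotone or compact product scheme with error less than $1/2$ has at least $m(2^n-1)$ states on an $m$-state MC and an $n$-state NFA. The subset construction attains this bound with error $0$.*

**Table 1.** The two no-go theorems.

| | Kori and Watanabe [12] | Thm. 1 |
|---|---|---|
| state space | $X\times Y$ | any finite functorial $G(X,Y)$ |
| transition type | weighted graph | any endofunctor |
| semantics | weighted sums in $[0,\infty]$ | any monotone or compact one (Def. 4) |
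| requirement | correctness criterion | error below $1/2$ |
| conclusion | no such product | at least $m(2^n-1)$ states, which is optimal |

The threshold $1/2$ is optimal, because the constant answer $1/2$ achieves it. Compactness holds automatically when the product is an MC, an MDP, a stochastic game or a weighted graph. We also show that some condition on the semantics is necessary.

The paper makes three contributions.

- We prove the optimal lower bound on the size of products of MCs and NFAs (Thm. 1).
- We characterise the semantic domains in which determinisation can be avoided within the framework of [23] (Thm. 2).
- We prove that the reachable part is exponential for exact finite-dimensional products (Thm. 3) and superpolynomial for approximate products (Thm. 4).

**Structure.** After the preliminaries in §2, we define product schemes in §3 and study the supports of their states in §4. The main theorem is proved in §5. Semantic domains are treated in §6 and reachable states in §7. Related work and open questions follow in §8 and §9.

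**Notation.** We write $\mathbf n=\{1,\dots,n\}$. The functors $\mathcal D$ and $\mathcal D_{\le1}$ give finitely supported distributions and subdistributions. The functors $\mathcal P_f$ and $\mathcal P_f^+$ give finite subsets and nonempty finite subsets. The alphabet $A$ is finite and nonempty. We fix a letter $a\in A$ and put $a^+=\{a,aa,\dots\}$. Tuples are identified with maps from their index sets.

## 2 Preliminaries

We use the least fixed-point semantics of [12, 23]. All functors are over sets.

**Definition 1 (semantic structure).** A *semantic structure* for an endofunctor $H$ consists of an $\omega$-cpo $(\Omega,\preceq)$ with least element and a *modality* $\tau\colon H\Omega\to\Omega$. For every coalgebra $e\colon Z\to HZ$, the map $\Phi_e(u)=\tau\circ Hu\circ e$ on $\Omega^Z$ is required to be $\omega$-continuous. The *semantics* $[\![\_]\!]_e$ is the least fixed point of $\Phi_e$.

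Coalgebra morphisms $f\colon e\to e'$ preserve semantics. This follows by Kleene iteration from $\Phi_{e'}(u)\circ f=\Phi_e(u\circ f)$.

**Definition 2 (operation, term function).** For a finite set $Z$ and $\xi\in HZ$, the *operation* $\hat\xi\colon\Omega^Z\to\Omega$ is given by $\hat\xi(u)=\tau(Hu(\xi))$. A *term function* is a finite composite of operations and projections.

Applying Def. 1 to constant coalgebras shows that operations, and hence term functions, are monotone and $\omega$-continuous.

**Example 1 (MCs and NFAs).** An *MC* is a finite coalgebra of $F_SX=\mathcal D(X+\{\checkmark\})\times A$. Its semantic domain $\Omega_S$ consists of all subdistributions on $A^+$, ordered pointwise. The modality is
$$\tau_S(\nu,b)(b)=\nu(\checkmark),\qquad \tau_S(\nu,b)(bw)=\sum_\sigma\nu(\sigma)\,\sigma(w),$$
with value $0$ on words not starting with $b$. We write $\sigma_x$ for the semantics of a state $x$.

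An *NFA* is a finite coalgebra of $F_RY=\mathcal P_f(Y+\{\checkmark\})^A$. Here $\Omega_R=\mathcal P(A^+)$ and
$$\tau_R(\delta)=\{b\mid\checkmark\in\delta(b)\}\cup\{bw\mid w\in L\text{ for some }L\in\delta(b)\}.$$
The semantics of a state $y$ is its language $L_y$.

We use the following states throughout. The MC state $x_\circ$ has label $a$ and loops with probability $1$, so $\sigma_{x_\circ}=0$. For each finite $U\subseteq a^+$ we fix an NFA state $y_U$ with language $U$. Every finitely supported subdistribution on $a^+$ is of the form $\sigma_x$: let $x$ branch into paths of the required lengths and send the remaining mass to $x_\circ$.

In [12, 23], a *coalgebraic product* is $\lambda\circ(c\times d)$ for a natural transformation $\lambda\colon F_SX\times F_RY\to H(X\times Y)$. An *inference map* is a strict $\omega$-continuous map $q\colon\Omega_S\times\Omega_R\to\Omega$. The product is *correct with respect to $q$* if $[\![(x,y)]\!]=q(\sigma_x,L_y)$ for all $x,y$. By [23], all products are correct whenever the *correctness criterion* holds:
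$$q\circ(\tau_S\times\tau_R)=\tau\circ Hq\circ\lambda_{\Omega_S,\Omega_R}.$$

## 3 Product Schemes

To measure the size of a product, we replace $X\times Y$ by a general functor.

**Definition 3 (product scheme).** A *product scheme* consists of

- a functor $G\colon\mathbf{Sets}\times\mathbf{Sets}\to\mathbf{Sets}$ sending pairs of finite sets to finite sets, with an element $\eta\in G(\mathbf 1,\mathbf 1)$;
- an endofunctor $H$ with a semantic structure $(\Omega,\tau)$;
- a natural transformation $\lambda\colon G(F_SX,F_RY)\to HG(X,Y)$;
- a *readout* $o\colon\Omega\to[0,1]$.

The product of an MC $c$ on $X$ and an NFA $d$ on $Y$ is the coalgebra $c\otimes d=\lambda\circ G(c,d)$ on $G(X,Y)$. For finite sets $I,J$, an element $g\in G(I,J)$, and tuples $\vec x\colon I\to X$ and $\vec y\colon J\to Y$, we write
$$g\langle\vec x;\vec y\rangle=[\![G(\vec x,\vec y)(g)]\!]_{c\otimes d}.$$
The *initial state* for $x\in X$ and $y\in Y$ is $G(x,y)(\eta)$. The scheme has *error at most $\varepsilon$* if
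$$|o(\eta\langle x;y\rangle)-\sigma_x(L_y)|\le\varepsilon\quad\text{for all }c,d,x,y.$$
It is *exact* if it has error $0$.

Coalgebraic products are the case $G(X,Y)=X\times Y$. Some uniformity requirement such as naturality is needed for any lower bound. Otherwise one could compute the answer and store it in a one-state product.

By naturality, $G$ sends a pair of coalgebra morphisms to a morphism of products. Hence $g\langle\vec x;\vec y\rangle$ does not change when states are added to $c$ or $d$. We therefore add states and take finite disjoint unions freely. Functoriality gives
$$(G(f,h)g)\langle\vec x;\vec y\rangle=g\langle\vec x\circ f;\vec y\circ h\rangle.\tag{1}$$

**Definition 4 (monotone scheme, compact scheme).** A scheme is *monotone of dimension $k$*, for an integer $k\ge1$, if

- $\Omega$ order-embeds into a product of $k$ chains (cf. [6]);
- $o$ is monotone;
- $g\langle\vec x;\vec y\rangle\preceq g\langle\vec x';\vec y'\rangle$ whenever $\sigma_{x_i}\le\sigma_{x'_i}$ and $L_{y_j}\subseteq L_{y'_j}$ for all $i,j$.

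It is *monotone* if this holds for some $k$. It is *compact* if $\Omega$ has a compact topology for which $o$ and all operations are continuous.

**Example 2.**

1. Suppose the products are MCs, MDPs or finitely branching stochastic games with reachability semantics. The operations on $[0,1]$ are built from affine combinations, maxima and minima. With $o=\mathrm{id}$ the scheme is compact, whatever $G$ and $\lambda$ are.
2. The same holds for the weighted graphs of [12], with $\Omega=[0,\infty]$ and $o=\min(\_,1)$.
3. A coalgebraic product that is correct with respect to an inference map into $[0,\infty]^k$ is monotone for every monotone readout, whatever $H$ and $\tau$ are.

**Example 3 (subset scheme).** Let $G(X,Y)=X\times\mathcal P_f^+Y$ and $HZ=\mathcal D_{\le1}(Z+\{\checkmark\})$, with reachability semantics in $[0,1]$ and $o=\mathrm{id}$. Given $((\nu,b),\Delta)\in G(F_SX,F_RY)$, put $B=\bigcup_{\delta\in\Delta}\delta(b)$. The law $\lambda$ gives mass $\nu(x)$ to $(x,B\cap Y)$ if $B\cap Y\ne\emptyset$, and mass $\nu(\checkmark)$ to $\checkmark$ if $\checkmark\in B$.

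This is natural because direct images preserve unions and nonemptiness. The $t$-th Kleene iterate at $(x,S)$ is the $\sigma_x$-mass of the words of length at most $t$ in $\bigcup_{y\in S}L_y$. The scheme is therefore exact, monotone of dimension $1$, and compact.

The following lemma describes one step of an arbitrary product.

**Lemma 1.** *Let $I,I',J,J'$ be finite, let $c_0\colon I\to F_SI'$ and $d_0\colon J\to F_RJ'$, and let $g\in G(I,J)$. Put $\xi=\lambda(G(c_0,d_0)g)$. If $c\circ\vec x=F_S\vec x'\circ c_0$ and $d\circ\vec y=F_R\vec y'\circ d_0$, then*
$$g\langle\vec x;\vec y\rangle=\hat\xi\big((g'\langle\vec x';\vec y'\rangle)_{g'\in G(I',J')}\big).$$

*Proof.* Naturality gives $(c\otimes d)(G(\vec x,\vec y)g)=HG(\vec x',\vec y')(\xi)$. Now apply the fixed-point equation. ∎

The operation $\hat\xi$ does not depend on the tuples, and the tuples need not be injective.

## 4 Supports of Product States

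We fix a product scheme. We shall show that if a certain kind of state is missing, then the probability of a union of many languages can be recovered from limited information.

**Definition 5 (support).** Let $I,J$ be finite and nonempty. An element $g\in G(I,J)$ *depends on* $z\in I+J$ if $G(f,h)g\ne G(f',h')g$ for two parallel pairs of maps into finite sets that differ only at $z$. The *support* $\operatorname{supp}g$ is the set of such $z$. We call $g$ *full* if $\operatorname{supp}g=I+J$.

**Lemma 2.**

1. *If $(f,h)$ and $(f',h')$ agree on $\operatorname{supp}g$, then $G(f,h)g=G(f',h')g$.*
2. *We have $\operatorname{supp}G(f,h)g\subseteq(f+h)(\operatorname{supp}g)$, with equality if $f$ and $h$ are injective.*

*Proof.* For the first statement, change one argument at a time. The inclusion in the second follows from the first. If $f$ and $h$ are injective, applying the inclusion to their retractions gives $|\operatorname{supp}g|\le|\operatorname{supp}G(f,h)g|$, which forces equality. ∎

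**Definition 6 (profile, decoder).** Let $r,n\ge1$, let $x$ be an MC state, and let $\vec y$ be an $n$-tuple of NFA states. The *profile* $\mathrm{pr}_r(x;\vec y)$ is the finite tuple consisting of

- the *local entries* $g\langle x;\vec y\circ h\rangle$, for $g\in G(\mathbf 1,\mathbf r)$ and $h\colon\mathbf r\to\mathbf n$;
- the *global entries* $g\langle x_\circ;\vec y\rangle$, for $g\in G(\mathbf 1,\mathbf n)$.

An *$(r,n,\varepsilon)$-decoder* is a term function $\Theta$ such that, for all $x$ and $\vec y$,
$$\big|o(\Theta(\mathrm{pr}_r(x;\vec y)))-\sigma_x(L_{y_1}\cup\dots\cup L_{y_n})\big|\le\varepsilon.$$

A local entry sees $x$ and at most $r$ of the NFA states. A global entry sees all the NFA states but not $x$.

**Lemma 3.** *Suppose that $g\in G(\mathbf 1,\mathbf n)$ does not depend on its MC index, or depends on at most $r$ NFA indices. Then $g\langle x;\vec y\rangle$ is an entry of $\mathrm{pr}_r(x;\vec y)$, at a position determined by $g$.*

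*Proof.* In the first case, $g\langle x;\vec y\rangle=g\langle x_\circ;\vec y\rangle$ by Lem. 2. In the second, choose $p\colon\mathbf n\to\mathbf r$ and $h\colon\mathbf r\to\mathbf n$ such that $h\circ p$ fixes the NFA indices in the support. Then $g=G(\mathrm{id},h)G(\mathrm{id},p)g$, and (1) applies. ∎

**Proposition 1.** *Let the scheme have error at most $\varepsilon$, and let $r\ge1$. If $G(\mathbf 1,\mathbf{r+1})$ has no full element, then an $(r,n,\varepsilon)$-decoder exists for every $n$.*

*Proof.* We use an NFA whose set of active states grows by one at each step. Given $x$ and $\vec y$, put $x^n=x$ and $\vec y^{\,n}=\vec y$. For $1\le t<n$, add the following states.

- An MC state $x^t$ with label $a$ that moves to $x^{t+1}$ with probability $1$.
- NFA states $y^t_1,\dots,y^t_t$. The only transitions of $y^t_j$ are $a$-transitions to the states $y^{t+1}_l$ with $l\in N_t(j)$, where $N_t(j)=\{j\}$ for $j<t$ and $N_t(t)=\{t,t+1\}$.

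Then $\sigma_{x^1}(L_{y^1_1})=\sigma_x(\bigcup_jL_{y_j})$. By Lem. 3, $\eta\langle x^1;y^1_1\rangle$ is an entry of $\mathrm{pr}_r(x^1;\vec y^{\,1})$. It thus suffices to express each entry of $\mathrm{pr}_r(x^t;\vec y^{\,t})$ as an operation applied to entries of $\mathrm{pr}_r(x^{t+1};\vec y^{\,t+1})$, in a way independent of $x$ and $\vec y$.

For a global entry this is Lem. 1, because $x_\circ$ is its own successor.

Consider a local entry $g\langle x^t;\vec y^{\,t}\circ h\rangle$. The set $\bigcup_{i\in\mathbf r}N_t(h(i))$ has at most $r+1$ elements, so it lies in the image of some $h'\colon\mathbf{r+1}\to\mathbf{t+1}$. Apply Lem. 1 with $d_0(i)(a)=h'^{-1}(N_t(h(i)))$ and $d_0(i)(b)=\emptyset$ for $b\neq a$. It expresses the entry as an operation applied to the values
$$g'\langle x^{t+1};\vec y^{\,t+1}\circ h'\rangle=(G(\mathrm{id},h')g')\langle x^{t+1};\vec y^{\,t+1}\rangle,\qquad g'\in G(\mathbf 1,\mathbf{r+1}).$$
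No $g'$ is full. By Lem. 2, each $G(\mathrm{id},h')g'$ therefore satisfies the hypothesis of Lem. 3, so these values are entries of the next profile. ∎

## 5 The Lower Bound for Markov Chains and NFAs

We rule out decoders for each of the two classes of schemes, and then deduce the main theorem.

### 5.1 For Monotone Schemes

**Proposition 2.** *Let the scheme be monotone of dimension $k$, and let $\varepsilon<1/2$. There is no $(r,n,\varepsilon)$-decoder when $(1-2\varepsilon)n>kr\,|G(\mathbf 1,\mathbf r)|$.*

*Proof.* Regard elements of $\Omega$ as $k$-tuples with coordinates in chains. Let $K=k\,|G(\mathbf 1,\mathbf n)|+1$. Choose distinct words $w_{l,j}\in a^+$ for $l\in\mathbf K$ and $j\in\mathbf n$. Let $\vec y^{\,l}$ be the tuple whose $j$-th state is $y_{\{w_{l,j}\}}$.

For each $g\in G(\mathbf 1,\mathbf n)$ and $i\in\mathbf k$, choose an index $l_{g,i}$ maximising the $i$-th coordinate of $g\langle x_\circ;\vec y^{\,l}\rangle$. Some index $l_0$ is never chosen. Put $\vec y=\vec y^{\,l_0}$, and take $x$ with $\sigma_x$ uniform on $w_{l_0,1},\dots,w_{l_0,n}$.

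For each $g\in G(\mathbf 1,\mathbf r)$ and $i\in\mathbf k$, choose a map $h_{g,i}\colon\mathbf r\to\mathbf n$ maximising the $i$-th coordinate of $g\langle x;\vec y\circ h\rangle$. Let $T$ be the union of the images of these maps, so that $|T|\le kr\,|G(\mathbf 1,\mathbf r)|$. Define
$$U=\{w_{l,j}\mid l\ne l_0\text{ or }j\in T\},\qquad\vec y'=(y_U,\dots,y_U).$$

All languages in the maximising tuples $\vec y^{\,l_{g,i}}$ and $\vec y\circ h_{g,i}$ are contained in $U$. By monotonicity, each coordinate of each entry of $\mathrm{pr}_r(x;\vec y')$ is at least the corresponding maximum. Hence $\mathrm{pr}_r(x;\vec y)\preceq\mathrm{pr}_r(x;\vec y')$.

The unions of the languages of $\vec y$ and of $\vec y'$ have probabilities $1$ and $|T|/n$. For a decoder $\Theta$, the map $o\circ\Theta$ is monotone, so $1-\varepsilon\le|T|/n+\varepsilon$. This contradicts the assumption on $n$. ∎

### 5.2 For Compact Schemes

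Here the values need not be monotone in the languages, and we use Ramsey theory instead.

Call two distributions on $\{0,1\}^n$ *$r$-equivalent* if they have the same marginal on every set of $r$ coordinates. The first lemma is a qualitative form of a result of Linial and Nisan [15]. App. A.1 gives a direct proof.

**Lemma 4.** *For $r\ge1$ and $\zeta>0$ there are $n>r$ and fully supported $r$-equivalent distributions $\mu_0,\mu_1$ on $\{0,1\}^n$ with $\mu_0(\vec0)>1-\zeta$ and $\mu_1(\vec0)<\zeta$.*

Write $\mu^N$ for the distribution of an $n\times N$ binary matrix whose columns are drawn independently from $\mu$. An *$r$-cylinder intersection* is a set of such matrices defined by a conjunction of conditions, each involving at most $r$ rows. The next lemma is derived from hypergraph removal in App. A.2.

**Lemma 5.** *Let $n>r$, and let $\mu,\mu'$ be fully supported $r$-equivalent distributions on $\{0,1\}^n$. For every $\alpha>0$ there is $\alpha'>0$ such that, for all $N$ and all $r$-cylinder intersections $C$,*
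$$\mu^N(C)\ge\alpha\quad\text{implies}\quad\mu'^N(C)\ge\alpha'.$$

We also use the multidimensional Hales–Jewett theorem [9]. It states that for a finite set $\Sigma$ and numbers $K,N$ there is $N'$ with the following property. Every $K$-colouring of $\Sigma^{N'}$ is constant on the image of some map $\varphi\colon\Sigma^N\to\Sigma^{N'}$ whose coordinates are constants or projections, with all $N$ projections occurring.

**Proposition 3.** *Let the scheme be compact, and let $\varepsilon<1/2$. For each $r\ge1$ there is an $n$ for which no $(r,n,\varepsilon)$-decoder exists.*

*Proof.* Choose $\zeta>0$ with $5\zeta<1-2\varepsilon$, and take $n,\mu_0,\mu_1$ from Lem. 4. Suppose that $\Theta\colon\Omega^P\to\Omega$ is a decoder, where $P$ is the finite set of positions in a profile.

*Colouring the values.* Cover the compact space $\Omega^P$ by finitely many open boxes, on each of which $o\circ\Theta$ varies by at most $\zeta$. Colour each element of $\Omega$ by the set of sides of these boxes that contain it. This uses finitely many colours, say $K$. If two profiles have the same colour in every position, their outputs differ by at most $\zeta$.

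Put $\alpha=K^{-|P|}$, and take $\alpha'$ from Lem. 5 for $\mu_0,\mu_1$. Let $\mathrm{nz}(M)$ be the fraction of nonzero columns of a matrix $M$. By the law of large numbers, we can fix $N$ with
$$\mu_0^N(\mathrm{nz}>2\zeta)<\alpha,\qquad\mu_1^N(\mathrm{nz}<1-2\zeta)<\alpha'.\tag{2}$$

*Global entries.* For an $n\times N'$ binary matrix $M'$, let $\vec y(M')$ be the tuple whose $j$-th state is $y_U$ for $U=\{a^l\mid M'_{j,l}=1\}$. Colour $M'$ by the colours of the global entries $g\langle x_\circ;\vec y(M')\rangle$. This uses at most $K^{|P|}$ colours, whatever $N'$ is.

The Hales–Jewett theorem for $\Sigma=\{0,1\}^n$ gives $N'$ and $\varphi$ such that this colouring is constant on the image of $\varphi$. Row $j$ of $\varphi(M)$ depends only on row $j$ of $M$.

Choose $l_1,\dots,l_N$ such that column $l_i$ of $\varphi(M)$ is always column $i$ of $M$. Take $x$ with $\sigma_x$ uniform on $a^{l_1},\dots,a^{l_N}$. The union of the languages of $\vec y(\varphi(M))$ then has probability $\mathrm{nz}(M)$.

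*Local entries.* Partition the $n\times N$ matrices $M$ by the colours of the local entries of $\mathrm{pr}_r(x;\vec y(\varphi(M)))$. There are at most $1/\alpha$ classes, and each is an $r$-cylinder intersection. Some class $C$ has $\mu_0^N(C)\ge\alpha$, and hence $\mu_1^N(C)\ge\alpha'$.

By (2), $C$ contains $M_0$ and $M_1$ with $\mathrm{nz}(M_0)\le2\zeta$ and $\mathrm{nz}(M_1)\ge1-2\zeta$. Their profiles have the same colour in every position. Therefore $1-4\zeta\le2\varepsilon+\zeta$, a contradiction. ∎

### 5.3 The Optimal Bound

**Theorem 1 (determinisation is optimal).** *Consider a monotone or compact product scheme with error at most $\varepsilon<1/2$. For all finite sets $X,Y$, every $x\in X$ and every nonempty $S\subseteq Y$, some state in $G(X,Y)$ has support exactly $\{x\}+S$. In particular,*
$$|G(X,Y)|\ \ge\ |X|\,(2^{|Y|}-1).$$
*The subset scheme attains equality for all $X$ and $Y$.*

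*Proof.* Take $x$ with $\sigma_x(a)=1$. The acceptance probability is $1$ for $(x,y_{\{a\}})$, and it is $0$ for both $(x_\circ,y_{\{a\}})$ and $(x,y_\emptyset)$. Since $\varepsilon<1/2$, Lem. 2 shows that $\eta\in G(\mathbf 1,\mathbf 1)$ is full.

For $r\ge1$, Props. 1–3 show that $G(\mathbf 1,\mathbf{r+1})$ has a full element. Thus $G(\mathbf 1,\mathbf s)$ has a full element for every $s\ge1$.

Now let $x\in X$ and $|S|=s$. Map a full element along injections $\mathbf 1\to X$ and $\mathbf s\to Y$ with images $\{x\}$ and $S$. By Lem. 2, the result has support $\{x\}+S$. The last statement is Example 3. ∎

**Corollary 1.** *Let $(\Omega,\tau)$ be a semantic structure for any endofunctor, with $\Omega$ of finite order dimension. Let $q$ be an inference map and $o$ a monotone readout such that $\sup_{\sigma,L}|o(q(\sigma,L))-\sigma(L)|<1/2$. Then no coalgebraic product is correct with respect to $q$ for all MCs and NFAs.*

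*Proof.* Such a product would be a monotone scheme with $|G(\mathbf 1,\mathbf 2)|=2<3$. ∎

The no-go theorem of [12] follows by taking weighted graphs, $\Omega=[0,\infty]$ and $q(\sigma,L)=\sigma(L)$, since the criterion implies correctness.

## 6 Semantic Domains for Products without Determinisation

We now take $G(X,Y)=X\times Y$ and ask how large $\Omega$ must be. A correct product does exist if each value may record a whole subdistribution.

**Example 4.** Let $\Lambda=[0,1]^{A^+}$ and $H=F_S\circ\mathcal P_f$. Define $\lambda((\nu,b),\delta)=(\mathcal D\kappa(\nu),b)$, where
$$\kappa(x)=\{x\}\times(\delta(b)\cap Y),\qquad \kappa(\checkmark)=\begin{cases}\checkmark&\text{if }\checkmark\in\delta(b),\\ \emptyset&\text{otherwise.}\end{cases}$$
With $\max\emptyset=0$, define the modality by
$$\tau_\Lambda(\nu,b)(b)=\nu(\checkmark),\qquad\tau_\Lambda(\nu,b)(bw)=\sum_{B\in\mathcal P_f\Lambda}\nu(B)\max_{f\in B}f(w),$$
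and by $0$ on other words. Let $q(\sigma,L)=\sigma\cdot1_L$ and $o(f)=\min(1,\sum_wf(w))$.

The correctness criterion holds. At the word $b$, both sides equal $\nu(\checkmark)$ if $\checkmark\in\delta(b)$, and $0$ otherwise. At $bw$, both sides equal $\sum_\sigma\nu(\sigma)\sigma(w)\max_{L\in\delta(b)}1_L(w)$.

We say that $\Gamma$ is a *retract* of $\Omega$ if there are $\omega$-continuous maps $e\colon\Gamma\to\Omega$ and $\rho\colon\Omega\to\Gamma$ with $\rho\circ e=\mathrm{id}$. Redefining $e(\bot)=\bot$ preserves these conditions, so we may assume that $e$ is strict.

A product over $\Gamma$ then *transports* to $\Omega$, with modality $e\circ\tau\circ H\rho$ and readout $o\circ\rho$. By Kleene iteration, the new semantics is $e$ composed with the old one. If the criterion holds for $q$, then it holds for $e\circ q$.

**Theorem 2 (characterisation of semantic domains).** *For an $\omega$-cpo $\Omega$ with least element, the following are equivalent.*

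1. *Some coalgebraic product with semantic domain $\Omega$ is correct, for all MCs and NFAs, with respect to an inference map $q$ such that $o(q(\sigma,L))=\sigma(L)$ for some $\omega$-continuous readout $o$.*
2. *There are data as in statement 1 that also satisfy the correctness criterion.*
3. *Scott's universal domain $(\mathcal P(\mathbb N),\subseteq)$ is a retract of $\Omega$.*

*Proof.* Statement 2 implies statement 1 trivially.

(1 ⇒ 3) Identify $\mathcal P(\mathbb N)$ with $\mathcal P(a^+)$. Let $x$ have label $a$, and let it loop or terminate with probability $1/2$ each. Then $\sigma_x(a^i)=2^{-i}$. Put $e(L)=q(\sigma_x,L)$.

For finite $U,V\subseteq a^+$, add an $a$-labelled MC state that moves to $x$, and an NFA state with $a$-transitions to $y_U$ and $y_V$. Lem. 1 gives a binary operation $\sqcup$, independent of $U$ and $V$, such that
$$o(e(U)\sqcup e(V))=\sigma_x(U\cup V).$$
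Both sides are $\omega$-continuous, so the equation holds for all $U,V\subseteq a^+$. Define
$$\rho(z)=\{w\in a^+\mid o(z\sqcup e(a^+\setminus\{w\}))>1-\sigma_x(w)\}.$$
This map is $\omega$-continuous because the inequality is strict. The equation above gives $\rho(e(U))=U$.

(3 ⇒ 2) The map $f\mapsto\{(w,p)\mid p<f(w)\}$ exhibits $\Lambda$ as a retract of the powerset of the countably infinite set $A^+\times(\mathbb Q\cap[0,1))$. Its left inverse takes suprema; this is the standard encoding from [18]. Hence $\Lambda$ is a retract of $\Omega$, and we transport Example 4. ∎

So finite dimension cannot be omitted from the definition of a monotone scheme. The next proposition shows that its third condition cannot be omitted either. It also shows that continuity in a compact scheme cannot be weakened to $\omega$-continuity. The proof is in App. B.

**Proposition 4.** *There is an exact scheme with $G(X,Y)=X\times Y$, semantic domain $[0,1]^2$, and an $\omega$-continuous readout.*

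**Remark 1.** Two dimensions are needed in Prop. 4. Suppose that $G(X,Y)=X\times Y$, that $\Omega$ is a chain, and that $o$ is monotone. Let $\sigma_x$ be uniform on $n$ words, and let $y_j$ accept only the $j$-th. By Lem. 1, the probability of the union is estimated by a monotone function of the values $\eta\langle x;y_j\rangle$. Replacing every $y_j$ by one of largest value gives $1-\varepsilon\le1/n+\varepsilon$. Hence $\varepsilon\ge1/2$.

## 7 Reachable States of the Product

Model checkers usually build only the reachable part of a product, so we now bound its size.

Fix an MC $c_0$ on $I$ and an NFA $d_0$ on $J$, with initial states $i_0$ and $j_0$. The *reachable part* $R\subseteq G(I,J)$ is the least subcoalgebra of $c_0\otimes d_0$ containing the initial state. It exists because set functors preserve nonempty finite intersections [21].

Run the product of Example 3 from $(i_0,\{j_0\})$. Let $p_t(i,S)$ be the probability of being in $(i,S)$ after $t$ steps. Let $\beta_t$ be the probability of having reached $\checkmark$ by then.

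**Lemma 6.** *Let the scheme have error at most $\varepsilon$. For each $t$ there is a term function $\Theta_t\colon\Omega^R\to\Omega$ such that, for all tuples $\vec x=(x_i)_{i\in I}$ and $\vec y=(y_j)_{j\in J}$ of states of any MC and NFA,*
$$\Big|o\big(\Theta_t((g\langle\vec x;\vec y\rangle)_{g\in R})\big)-\beta_t-\sum_{i,S}p_t(i,S)\,\sigma_{x_i}\Big(\bigcup_{j\in S}L_{y_j}\Big)\Big|\le\varepsilon.$$

*Proof.* Put $\vec x^{\,t}=\vec x$ and $\vec y^{\,t}=\vec y$. For $0\le s<t$, add tuples of fresh states $\vec x^{\,s}$ and $\vec y^{\,s}$ with transitions $F_S\vec x^{\,s+1}\circ c_0$ and $F_R\vec y^{\,s+1}\circ d_0$. Splitting traces after $t$ letters shows that the acceptance probability from $(x^0_{i_0},y^0_{j_0})$ is $\beta_t$ plus the displayed sum.

For $g\in R$, the element $\xi=(c_0\otimes d_0)(g)$ of Lem. 1 lies in the image of $HR$. So $\hat\xi$ uses only the arguments indexed by $R$. Composing these operations through the $t$ layers gives $\Theta_t$. ∎

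**Theorem 3 (exact schemes).** *Consider an exact scheme that is monotone of dimension $k$, or that has $\Omega=[0,1]^k$ with Lipschitz operations and readout.*

1. *For every MC and NFA, $k|R|\ge\dim\operatorname{span}\{p_t\mid t\ge0\}$.*
2. *If $|A|\ge2$, then for every $n\ge1$ there are an MC with $2n+1$ states and an NFA with $n+1$ states for which $k|R|\ge n(2^n-1)$. On this instance the subset scheme reaches at most $1+2n(2^n-1)$ states.*

The case $k=1$ covers products that are MCs, MDPs or stochastic games.

*Proof.* (1) Let $D$ be the dimension of the span. As $R$ is nonempty, we may assume $D\ge2$.

Choose distinct words $w_T\in a^+$ for the nonempty sets $T\subseteq J$, and let $y_j$ accept $\{w_T\mid j\in T\}$. Let $Q$ be the open cube $(0,2^{-|J|})^{I\times\mathcal P_f^+J}$. For $u\in Q$, choose $\vec x^{\,u}$ such that $\sigma_{x^u_i}$ gives mass $u(i,T)$ to $w_T$ and vanishes elsewhere. Put $V(u)=(g\langle\vec x^{\,u};\vec y\rangle)_{g\in R}$. By Lem. 6,
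$$o(\Theta_t(V(u)))=\beta_t+p_t\cdot Bu,\qquad\text{where }(Bu)(i,S)=\sum_{T\cap S\ne\emptyset}u(i,T).$$

The linear map $B$ is invertible. Indeed, reading $(Bu)(i,\emptyset)$ as $0$, we have
$$(Bu)(i,J)-(Bu)(i,J\setminus S)=\sum_{\emptyset\ne T\subseteq S}u(i,T),$$
and these sums determine $u$. Selecting $D$ independent vectors $p_t$ therefore gives a surjective linear map $\ell$ to $\mathbb R^D$. On $Q$ it factors as $\ell=\Psi\circ V$, where the coordinates of $\Psi$ are the corresponding maps $o\circ\Theta_t-\beta_t$.

In the Lipschitz case, $\Psi\colon[0,1]^{k|R|}\to\mathbb R^D$ is Lipschitz and its image has nonempty interior. Comparing Hausdorff dimensions gives $k|R|\ge D$.

In the monotone case, $V$ has monotone chain-valued coordinates $V_1,\dots,V_{k|R|}$. Moreover, $V(u)\preceq V(u')$ implies $\ell(u)\le\ell(u')$. Choose $u_0\in Q$ and $\gamma_0>0$ such that $Q$ contains the sup-norm ball of radius $2\gamma_0$ around $u_0$.

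Choose a linear subspace that $\ell$ maps isomorphically onto the hyperplane of vectors with coordinate sum $0$. Let $\mathbb S$ be its Euclidean sphere of radius $\gamma_0$, which has dimension $D-2$. Define
$$O_l=\{v\in\mathbb S\mid V_l(u_0+v-\gamma\vec1)>V_l(u_0-v+\gamma\vec1)\text{ for some }\gamma\in(0,\gamma_0)\}.$$

- The sets $O_l$ cover $\mathbb S$. Some coordinate of $\ell(v)$ is positive, so $\ell(u_0+v-\gamma\vec1)\not\le\ell(u_0-v+\gamma\vec1)$ for small $\gamma$.
- Each $O_l$ is open. If $\gamma$ is a witness for $v$, then by monotonicity $\gamma/2$ is a witness for every $v'$ with $\|v'-v\|_\infty<\gamma/2$.
- No $O_l$ contains an antipodal pair, since $v\in O_l$ implies $V_l(u_0+v)>V_l(u_0-v)$.

The Lyusternik–Shnirel'man theorem [17, §2.1] states that if $m+1$ open sets cover an $m$-dimensional sphere, then one of them contains an antipodal pair. Hence $k|R|\ge D$.

(2) Fix a second letter $b$. The NFA has states $\{j_0\}+\mathbb Z_n$. The state $j_0$ has $a$-transitions to all of $\mathbb Z_n$. Each $j\in\mathbb Z_n$ moves to $j-1$ on both letters, except that $0$ has no $b$-transition. Transitions to $\checkmark$ may be added arbitrarily.

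The MC has a state $i_0$ labelled $a$, and states $(m,a)$ and $(m,b)$ for each *phase* $m\in\mathbb Z_n$, labelled by their second component. Every state terminates with probability $1/2$. Otherwise it enters the next phase, which is phase $0$ for $i_0$. On entering phase $m$ it chooses $(m,a)$ with probability $\theta_m$, where the $\theta_m$ are reciprocals of distinct primes.

The NFA run that starts in $j\in\mathbb Z_n$ dies exactly when a letter $b$ is read in phase $j$, and distinct runs never merge. Let $t=1+sn+m$ with $0\le m<n$, and let $\emptyset\ne T\subseteq\mathbb Z_n$. The $p_t$-mass of the pairs $(i,S)$ with $S\supseteq T-m$ is
$$2^{-t}\prod_{j\in T}\theta_j^{\,s+[j<m]}=C_{m,T}\Big(2^{-n}\prod_{j\in T}\theta_j\Big)^s,$$
where $[j<m]$ is $1$ if $j<m$ and $0$ otherwise, and $C_{m,T}>0$.

The $2^n-1$ bases are distinct. By the Vandermonde determinant, for fixed $m$ the vectors $p_{1+sn+m}$ with $0\le s<2^n-1$ are independent. Different values of $m$ give disjoint supports. Thus $D\ge n(2^n-1)$. The upper bound for the subset scheme follows by counting. ∎

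**Theorem 4 (approximate schemes).** *For a monotone or compact scheme with error at most $\varepsilon<1/2$, the size of the reachable part is not bounded by any polynomial in the number of NFA states. This holds even for a fixed one-state MC.*

*Proof.* Fix $r\ge1$. By Props. 2 and 3, there is an $n$ for which no $(r,n,\varepsilon)$-decoder exists. Given an integer $p\ge 2$, Bertrand's postulate provides $n$ distinct primes in $[p,2^np]$.

Let the MC consist of $x_\circ$. Let the NFA consist of $n$ disjoint $a$-cycles with these prime lengths, and a state $j_0$ with an $a$-transition to one state of each cycle. Then $|J|\le1+n2^np$.

Let $S_t$ be the set of states reached on $a^t$. By naturality, the union of the images of the sets $G(\mathbf 1,S_t)$ is a subcoalgebra, so it contains $R$. Hence the NFA indices in the support of each $g\in R$ lie within a single $S_{t'}$.

We claim that for each $t\ge1$, some $g\in R$ has $|\operatorname{supp}g\cap S_t|\ge r$. Suppose not. Choose $h\colon J\to\mathbf n$ that is bijective on $S_t$ and constant elsewhere. For every $g\in R$, the element $G(\mathrm{id},h)g$ depends on at most $r$ NFA indices. By Lem. 3, $g\langle x;\vec y\circ h\rangle$ is an entry of $\mathrm{pr}_r(x;\vec y)$. Here $\beta_t=0$ and $p_t(x_\circ,S_t)=1$, so Lem. 6 yields an $(r,n,\varepsilon)$-decoder. This contradiction proves the claim.

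Choose $t$ uniformly between $1$ and the product of the primes. Its residues modulo these primes are independent, so a fixed $g\in R$ has $|\operatorname{supp}g\cap S_t|\ge r$ with probability at most $2^np^{-r}$. The claim gives $|R|\ge2^{-n}p^r$. Since $n$ does not depend on $p$, and $r$ is arbitrary, no polynomial bound holds. ∎

## 8 Related Work

The closest result is the no-go theorem of Kori and Watanabe [12], set in the framework of [23]. Their proof classifies the natural transformations from the finite powerset functor to the functor of non-negative weights, and so depends on the type of the product. Our proof makes no assumption on that type. Coalgebraic products have since been connected with quantitative modal logics [8]. Coalgebraic determinisation is developed in [19] and extended to belief constructions in [13]. The no-go theorems of [22, 24] concern distributive laws between monads, which are subject to different axioms.

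Leung [14] gave $n$-state NFAs whose Hankel matrices have rank $2^n-1$. This bounds the size of equivalent unambiguous automata, and Kiefer and Widdershoven [11] applied it to weighted automata. These bounds require no naturality. However, they cover only methods that first replace the NFA by an exactly equivalent linear automaton. Thm. 3(1) is a nonlinear analogue of such rank bounds. Hardness results for probabilistic verification, such as those in [5], give conditional obstructions to efficient algorithms. Our bounds are unconditional and do not require $\lambda$ or $\tau$ to be computable.

Several ingredients come from other areas. The facts on supports are standard in the theory of set functors [21], and Lem. 4 is due to Linial and Nisan [15]. Ramsey arguments and cylinder intersections come from multiparty communication complexity [1, 4], where hypergraph removal has also been used [16]. Conditioning on a convex decomposition of a product distribution, as we do for Lem. 5, is a device used in [10]. The use of antipode-free covers in Thm. 3 follows the topological method presented in [17].

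## 9 Conclusion

Among monotone or compact product schemes for MCs and NFAs, the subset construction has the fewest states. This remains true when any nontrivial additive error is allowed. Within the framework of [23], determinisation can be avoided exactly when the semantic domain has Scott's universal domain as a retract.

For reachable states, our bound for exact schemes is optimal up to a constant factor in each fixed dimension. For approximate schemes we have proved only a superpolynomial bound, and we do not know whether an exponential one holds. Another open problem is to find the optimal number of states for nondeterministic Büchi automata.

## A Omitted Proofs in Section 5

### A.1 Proof of Lemma 4

Let $0<\theta<1$ and $p_i=\theta^i$ for $1\le i\le r+1$. For every polynomial $f$ of degree at most $r$, Lagrange interpolation gives
$$f(0)=\sum_i\ell_if(p_i),\qquad\ell_i=\prod_{j\ne i}\frac1{1-\theta^{i-j}}.$$
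We have $\sum_i\ell_i=1$ and $\ell_r<0$. As $\theta\to0$, the coefficient $\ell_{r+1}$ tends to $1$ and the others tend to $0$.

Write $\ell_i^\pm$ for the positive and negative parts, and put $s=\sum_i\ell_i^->0$. Fix $\theta$ such that $1/(1+s)>1-\zeta$. Let $B_p$ be the distribution of $n$ independent bits, each equal to $1$ with probability $p$. Define
$$\mu_0=\frac{B_0+\sum_i\ell_i^-B_{p_i}}{1+s},\qquad\mu_1=\frac{\sum_i\ell_i^+B_{p_i}}{1+s}.$$

Both are fully supported distributions. The $B_p$-probability of an event on $r$ coordinates is a polynomial in $p$ of degree at most $r$, so they are $r$-equivalent. Finally, $\mu_0(\vec0)\ge1/(1+s)$, and $\mu_1(\vec0)\le(1-\theta^{r+1})^n<\zeta$ for large $n$. ∎

### A.2 Proof of Lemma 5

Consider an $(r+1)$-partite $r$-uniform hypergraph with parts of size $v$. A *simplex* is a choice of one vertex from each part such that every $r$ of them form an edge. We use the hypergraph removal lemma ([7], [20, Cor. 1.14]; proved independently by Nagle, Rödl, Schacht and Skokan) in the following form.

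> For every $r\ge1$ and $\beta>0$ there is $\gamma>0$ such that, for every $v$, any such hypergraph with fewer than $\gamma v^{r+1}$ simplices can be made simplex-free by deleting fewer than $\beta v^r$ edges.

In particular, $\beta v^r$ pairwise edge-disjoint simplices force at least $\gamma v^{r+1}$ simplices.

Write $\mu\leadsto\mu'$ if the conclusion of Lem. 5 holds for $\mu$ and $\mu'$. This relation is transitive.

Let $T\subseteq\mathbf n$ have size $r+1$, and let $z\in\{0,1\}^{\mathbf n\setminus T}$. Let $U_{T,z}$ be the uniform distribution on the vectors that agree with $z$ outside $T$. For $\pi\in\mathbb F_2$, let $P_{T,z,\pi}$ be $U_{T,z}$ conditioned on the coordinates in $T$ having parity $\pi$.

*Step 1: one move.* We show that for every distribution $\nu$ and every $\theta\in[0,1]$,
$$(1-\theta)\nu+\theta P_{T,z,\pi}\ \leadsto\ (1-\theta)\nu+\theta U_{T,z}.\tag{3}$$

Sample a matrix from either side in two stages. First choose the set $W$ of columns drawn from the second summand, and the contents of all other columns. This stage is identical on both sides.

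It remains to choose the vectors $v_j\in V=\mathbb F_2^W$, for $j\in T$, that fill the rows in $T$ on $W$. On the left they are uniform subject to $\sum_jv_j=(\pi,\dots,\pi)$. On the right they are uniform without constraint.

Each condition defining $C$ omits some row in $T$. After the first stage, $C$ is therefore the set of simplices of an $(r+1)$-partite $r$-uniform hypergraph whose parts are copies of $V$. The $|V|^r$ tuples satisfying the parity constraint are pairwise edge-disjoint, because any $r$ entries determine the last.

Suppose that $C$ has probability at least $\alpha$ on the left. With probability at least $\alpha/2$ over the first stage, its conditional probability is at least $\alpha/2$. For each such outcome, the removal lemma with $\beta=\alpha/2$ gives conditional probability at least $\gamma$ on the right. Thus (3) holds with $\alpha'=\gamma\alpha/2$, independently of $N$.

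*Step 2: the moves span $\mu'-\mu$.* Suppose that $f\colon\{0,1\}^n\to\mathbb R$ has integral $0$ against every $U_{T,z}-P_{T,z,\pi}$. Then its alternating sum vanishes on every subcube of dimension $r+1$, and hence on every larger subcube. Up to sign, the coefficient of a degree-$s$ monomial in the multilinear expansion of $f$ is its alternating sum on a subcube of dimension $s$. So $f$ has degree at most $r$, and its integral against $\mu'-\mu$ is $0$.

By linear duality,
$$\mu'-\mu=\sum_lc_l(U_l-P_l)$$
for finitely many pairs $(U_l,P_l)$ of the above form. Changing $\pi$ negates $U_{T,z}-P_{T,z,\pi}$, so we may assume that all $c_l\ge0$.

*Step 3: composing moves.* Let $\kappa>0$ be the least point mass of $\mu$ and $\mu'$. Choose a positive integer $m>2\sum_lc_l/\kappa$. Starting from $\mu$, perform $m$ rounds. In each round, add the signed measures $(c_l/m)(U_l-P_l)$ one after another. The process ends at $\mu'$.

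Every intermediate measure is within $\sum_lc_l/m<\kappa/2$, in sup norm, of the segment from $\mu$ to $\mu'$. All its point masses therefore exceed $\kappa/2>c_l/m$. In particular, it can be written as $(1-\theta)\nu+\theta P_l$ with $\theta=c_l/m$ and $\nu$ a distribution. Each step is thus an instance of (3), and transitivity gives $\mu\leadsto\mu'$. ∎

## B Omitted Proof in Section 6

### B.1 Proof of Proposition 4

We keep $H$ and $\lambda$ from Example 4. We first replace values in $\Lambda$ by sequences of finite approximations, and then encode sequences by intervals.

*Sequences.* Let $E\subseteq\Lambda$ be the countable set of finitely supported rational-valued functions. For $f\in\Lambda$ and $t\ge1$, define $\lfloor f\rfloor_t\in E$ by $\lfloor f\rfloor_t(w)=\lfloor tf(w)\rfloor/t$ if $|w|\le t$, and by $0$ otherwise.

Let $\Gamma$ consist of the finite and infinite sequences over $E$, ordered by prefix, together with a top element $\top$. It is a complete lattice. Let $\pi_t\colon\Gamma\to\Lambda$ return the $t$-th entry when there is one, and $0$ otherwise. In particular, $\pi_0=0$.

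Each $\xi\in H\Gamma$ involves finitely many elements of $\Gamma$. If one of them is $\top$, put $\tau_\Gamma(\xi)=\top$. Otherwise let $l$ be their least length, with $l=\infty$ if there are none. Then $\tau_\Gamma(\xi)$ is the sequence of length $l+1$ whose $t$-th entry is
$$\big\lfloor\tau_\Lambda(H\pi_{t-1}(\xi))\big\rfloor_t.$$
Each output entry is fixed once finitely many input entries are present, and a chain with supremum $\top$ contains $\top$. The predicate transformers are therefore $\omega$-continuous. So is the readout
$$o(s)=\min\Big(1,\ \sup_{t\ge0}\sum_w\pi_t(s)(w)\Big),\qquad o(\top)=1.$$

Let $\Phi$ be the predicate transformer of a product over $\Lambda$. Its least fixed point is $f(x,y)=\sigma_x\cdot1_{L_y}$. Put $s_0=0$ and $s_t(z)=\lfloor\Phi(s_{t-1})(z)\rfloor_t$. The $i$-th Kleene iterate over $\Gamma$ at $z$ is a prefix of $(s_t(z))_{t\ge1}$ of length at least $i$. Hence this sequence is the semantics of $z$.

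Induction on $t$ gives $s_t\le f$. Induction on $|w|$ gives $s_t(z)(w)\to f(z)(w)$. Indeed, $\Phi(u)(z)(w)$ depends continuously on finitely many values of $u$ at shorter words, and rounding loses at most $1/t$ once $t\ge|w|$. The readout at $(x,y)$ is therefore $\sum_wf(x,y)(w)=\sigma_x(L_y)$, so the scheme over $\Gamma$ is exact.

*Intervals.* It remains to show that $\Gamma$ is a retract of $[0,1]^2$. Assign the interval $J_s=[0,1]$ to the empty sequence $s$. Given $J_s$ for a finite sequence $s$, choose pairwise disjoint nonempty open intervals $I_{sv}\subseteq J_s$ for $v\in E$. Inside each, choose a nondegenerate closed interval $J_{sv}\subseteq I_{sv}$. For infinite $s$, let $J_s$ be the intersection of the closed intervals of its finite prefixes. Define
$$e(s)=(\min J_s,\ 1-\max J_s),\qquad e(\top)=(1,1),$$
$$\rho(u_1,u_2)=\bigvee\{s\text{ finite and nonempty}\mid u_1>\inf I_s\text{ and }1-u_2<\sup I_s\}.$$

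The map $e$ is strict and $\omega$-continuous. The map $\rho$ is $\omega$-continuous because its defining inequalities are strict.

For a sequence $s$ and a finite nonempty sequence $s'$, we have $J_s\subseteq I_{s'}$ exactly when $s'$ is a prefix of $s$. Hence $\rho(e(s))=s$. Every finite nonempty sequence contributes to $\rho(1,1)$, so $\rho(e(\top))=\top$. Transporting the scheme along this retraction completes the proof. ∎
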